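\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\G}{\mathcal G}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{Payne's conjecture on buckling eigenvalues holds for all large indices in every Lipschitz domain}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Payne conjectured in 1955 that the $k$-th buckling eigenvalue $\Lambda_k$ of a clamped plate is at least the $(k+1)$-st Dirichlet eigenvalue $\lambda_{k+1}$ of the same domain. We prove this for all but finitely many $k$ in every bounded Lipschitz domain in $\R^d$, $d\ge2$. In fact $\Lambda_k\ge\lambda_{k+\lfloor ck^{1-1/d}\rfloor}$ for large $k$, where $c>0$ depends only on $d$ and the exponent is optimal. Nothing is assumed about periodic billiard orbits. The proof counts the positive eigenvalues of a difference of two Dirichlet-to-Neumann maps. The remaining finitely many indices are not settled here.
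\end{abstract}

\textbf{Key words:} Buckling eigenvalue, Payne's conjecture, Dirichlet-to-Neumann map, counting function, Lipschitz billiard.

\section{Introduction.}

Let $\Omega\subset\R^d$, $d\ge2$, be a bounded domain with Lipschitz boundary $\Gamma$ and outward unit normal $\nu$. Denote by $\lambda_1\le\lambda_2\le\dots$ and $\Lambda_1\le\Lambda_2\le\dots$ the eigenvalues of the fixed membrane and of the buckling problem:
\begin{equation}\label{mem}
\Delta u+\lambda u=0,\quad u\in H^1_0(\Omega),
\end{equation}
\begin{equation}\label{buck}
\Delta^2w+\Lambda\Delta w=0,\quad w\in H^2_0(\Omega).
\end{equation}
Their counting functions are $N_D(\lambda)=\#\{k:\lambda_k\le\lambda\}$ and $N_B(\lambda)=\#\{k:\Lambda_k\le\lambda\}$. The min-max principle gives $\Lambda_k\ge\lambda_k$. Payne \cite{P} proved for plane domains that $\Lambda_1\ge\lambda_2$, and conjectured that
\begin{equation}\label{payne}
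\Lambda_k\ge\lambda_{k+1},\qquad k=1,2,\dots
\end{equation}

Kelliher \cite{K} obtained the strict inequality $\Lambda_k>\lambda_k$ in the plane, and Friedlander \cite{F2} showed that $\Lambda_1\ge\lambda_3$ may fail. Inequality (\ref{payne}) is false for an interval \cite{L}. It is also false for flat and hyperbolic cylinders and for hemispheres \cite{BL}. A proof of (\ref{payne}) was announced in \cite{A}. We do not use it, and (\ref{payne}) is still called a conjecture in \cite{BL}.

The functions $N_D$ and $N_B$ have the same leading term. A second term for $N_B$ was conjectured in \cite{BLPS} and verified there for balls and intervals. Two-term formulas would imply (\ref{payne}) for large $k$. This is how Freitas and Gama \cite{FG} compare Dirichlet and Neumann eigenvalues. However, the classical two-term theorems \cite{I,SV} need a smooth or piecewise smooth boundary, and they need the periodic billiard orbits to have measure zero (on the latter condition in the plane, see \cite{Iv2}). We will estimate $N_D-N_B$ from below directly, without either assumption.

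Our starting point is an idea of Lakshtanov and Vainberg \cite{LV}. They reduce the interior transmission problem to the difference of two Dirichlet-to-Neumann maps. The principal symbols cancel, so the difference is elliptic of lower order and has only finitely many eigenvalues of one of the two signs. Following Friedlander \cite{F1}, they relate the number of these eigenvalues to the counting functions. Problem (\ref{buck}) is the transmission problem whose refraction index is zero. The corresponding operator is $F(\lambda)-F(0)$, where $F(\lambda)$ is the Dirichlet-to-Neumann map for $\Delta+\lambda$. In \cite{LV} the Weyl bound comes from the poles, and the number of exceptional eigenvalues is only used as a non-negative remainder. In our problem that number is the quantity to be estimated.

We work with quadratic forms, so that the poles of $F(\lambda)$ cause no trouble. For $u\in H^1(\Omega)$ let $Hu$ be the harmonic function with the same trace, and put
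\begin{equation}\label{t}
q(u)=\int_\Omega(|\nabla u|^2-\lambda|u|^2)\,dx,\qquad t(u)=q(u)-\int_\Omega|\nabla Hu|^2dx .
\end{equation}
On solutions of $\Delta u+\lambda u=0$, the form $t$ is the form of $F(\lambda)-F(0)$. Let $n^+(\lambda)$ be the largest dimension of a space of such solutions on which $t$ is positive definite.

The estimate of $n^+(\lambda)$ is expressed through the billiard in $\Omega$. Let $\M$ be the set of pairs $(x,\omega)$, where $x\in\Gamma$, $|\omega|=1$ and $\omega\cdot\nu(x)<0$. It carries the finite measure $d\mu=|\omega\cdot\nu|\,dS\,d\omega$. Let $\alpha=\arcsin|\omega\cdot\nu|\in(0,\pi/2]$ be the angle between $\omega$ and the tangent plane.

Call a line \textit{regular} if it meets $\Gamma$ in finitely many points, and at each of them $\Gamma$ has a tangent plane transversal to the line. By the area formula \cite{Fed}, almost every line is regular, and $\mu$ is the usual measure on oriented lines, counted once for each chord of $\Omega$. Hence the billiard map $\beta:\M\to\M$ is defined almost everywhere, is invertible and preserves $\mu$. We discard the null set of orbits that use a non-regular line.

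For a periodic point of minimal period $p$, let $\Theta$ be the sum of the angles $\alpha$ over one period. Put
\[
\varrho=\frac\alpha\pi\ \text{ at non-periodic points},\qquad
\varrho=\frac{\lceil\Theta/\pi\rceil-1}{p}\ \text{ at periodic points}.
\]
The paper rests on two main lemmas.

\begin{lemma}\label{main1}
For every bounded Lipschitz domain,
\[
\liminf_{\lambda\to\infty}\lambda^{-(d-1)/2}\,n^+(\lambda)\ge(2\pi)^{1-d}\int_\M\varrho\,d\mu .
\]
\end{lemma}

The function $\varrho$ vanishes on the periodic orbits with $\Theta\le\pi$. On a hemisphere all orbits are of this kind, in agreement with \cite{BL}. The second lemma shows that this cannot happen in Euclidean space.

\begin{lemma}\label{main2}
1) If $d\ge3$, the periodic points with $\Theta\le\pi$ form a set of measure zero.

2) If $d=2$, the points of period three form a set of measure zero.
\end{lemma}

\noindent\textbf{Remark 1.} For smooth boundaries the second statement is Rychlik's theorem \cite{R}. Our proof adapts the curvature identity of Wojtkowski \cite{W} to Lipschitz curves.
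\medskip

Let $V_d$ be the volume of the unit ball in $\R^d$, and put
\[
b_d=\frac{V_{d-1}}{\pi(2\pi)^{d-1}}\int_0^{\pi/2}\cos^{d-1}\alpha\,d\alpha,\qquad
\kappa_2=1-\frac\pi4,\qquad \kappa_d=\frac12\ \text{ for } d\ge3 .
\]

\begin{theorem}\label{th1}
For every bounded Lipschitz domain in $\R^d$, $d\ge2$,
\begin{equation}\label{est}
\liminf_{\lambda\to\infty}\frac{N_D(\lambda)-N_B(\lambda)}{\lambda^{(d-1)/2}}\ge\kappa_d\,b_d\,|\Gamma| .
\end{equation}
If the periodic points have measure zero, then (\ref{est}) holds with $\kappa_d$ replaced by $1$.
\end{theorem}

\begin{theorem}\label{th2}
Let $0<c<\kappa_db_d(2\pi)^{d-1}d\,V_d^{2/d-1}$. For every bounded Lipschitz domain in $\R^d$, $d\ge2$, there is $k_0$ such that
\[
\Lambda_k\ge\lambda_{k+\lfloor ck^{1-1/d}\rfloor},\qquad k\ge k_0 .
\]
In particular, (\ref{payne}) holds for all but finitely many $k$. In the plane one can take $c=1/4$.
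\end{theorem}

\noindent\textbf{Remark 2.} The exponents are optimal. In the unit ball, spherical harmonics of degree $l$ give the squared zeros of $J_{l+d/2-1}$ for (\ref{mem}) and of $J_{l+d/2}$ for (\ref{buck}). These zeros interlace, so $N_D-N_B=O(\lambda^{(d-1)/2})$. The constant $b_d$ is the one predicted by the two-term formula of \cite{BLPS}.

\noindent\textbf{Remark 3.} The number $k_0$ depends on the domain and is not effective. Thus we do not prove (\ref{payne}) for all $k$.
\medskip

The theorems are derived from the lemmas in Section 2. Section 3 computes the boundary values of beams that follow a billiard orbit. Passing waves from one reflection to the next is the idea of Bogomolny's transfer operator \cite{B}; see \cite{HI} for the spectrum of $F(\lambda)$ itself in the smooth non-periodic case. Section 4 contains the proofs of the lemmas.

\section{Proofs of the main theorems.}

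\textbf{Proof of Theorem \ref{th1}.}
\textit{Step 1. Reduction to the Dirichlet-to-Neumann maps.} We show that
\begin{equation}\label{count}
N_D(\lambda)\ge N_B(\lambda)+n^+(\lambda),\qquad\lambda>0 .
\end{equation}
The argument is variational, in the manner of \cite{Fi,K}. On the domain of the Dirichlet Laplacian, which contains $H^2_0(\Omega)$, consider the form
\[
b(v)=\|\Delta v\|^2-\lambda\|\nabla v\|^2 .
\]
Expansion in Dirichlet eigenfunctions shows that a subspace on which $b\le0$ has dimension at most $N_D(\lambda)$. The buckling eigenfunctions with $\Lambda_k\le\lambda$ span such a subspace $W\subset H^2_0(\Omega)$, of dimension $N_B(\lambda)$.

Let $u\in H^1(\Omega)$ satisfy $\Delta u+\lambda u=0$, and put $v=u-Hu$. Then $v\in H^1_0(\Omega)$, $\Delta v=-\lambda u$ and $\|\nabla u\|^2=\|\nabla v\|^2+\|\nabla Hu\|^2$. Hence
\[
b(v)=-\lambda t(u),\qquad b(v,w)=-\lambda\,(u,\Delta w+\lambda w)=0\quad\text{for } w\in H^2_0(\Omega).
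\]
So a space on which $t$ is positive definite yields a space of the same dimension on which $b$ is negative definite. The latter space is $b$-orthogonal to $W$, and therefore meets $W$ only at zero. This proves (\ref{count}).

\textit{Step 2. The integral of $\varrho$.} Projecting $\omega$ onto the tangent plane, we find
\begin{equation}\label{inta}
\int_\M\alpha\,d\mu=|\Gamma|\int_{|\xi|<1}\arccos|\xi|\,d\xi=\pi(2\pi)^{d-1}b_d|\Gamma| .
\end{equation}
Together with (\ref{count}) and Lemma \ref{main1}, this gives the last statement of the theorem.

In general, let $Z$ be the invariant set of periodic points with $\Theta\le\pi$. Since $\lceil s\rceil-1\ge s/2$ for $s>1$, averaging over the periodic orbits gives
\begin{equation}\label{half}
\int_\M\varrho\,d\mu\ge\frac1{2\pi}\int_{\M\setminus Z}\alpha\,d\mu .
\end{equation}
If $d\ge3$, then $\mu(Z)=0$ by Lemma \ref{main2}, and (\ref{est}) follows.

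Let $d=2$. Period two requires $\alpha=\pi/2$, and period three is covered by Lemma \ref{main2}. Thus $p\ge4$ almost everywhere on $Z$, and so $\int_Z(\alpha-\pi/4)\,d\mu\le0$. We also have $\alpha\ge2(\alpha-\pi/4)$ and $\int_\M\alpha\,d\mu=2|\Gamma|=\mu(\M)$. Therefore
\[
\int_{\M\setminus Z}\alpha\,d\mu\ge2\int_\M\Big(\alpha-\frac\pi4\Big)d\mu=2\kappa_2\int_\M\alpha\,d\mu ,
\]
and (\ref{est}) again follows from (\ref{half}). \qed
\medskip

\noindent\textbf{Proof of Theorem \ref{th2}.} Apply (\ref{est}) at $\lambda=\Lambda_k$, where $N_B(\lambda)\ge k$. We have $\Lambda_k\ge\lambda_k$, and Weyl's law gives $\lambda_k^{1/2}\sim2\pi(k/(V_d|\Omega|))^{1/d}$. The isoperimetric inequality gives $|\Gamma|\ge dV_d^{1/d}|\Omega|^{1-1/d}$. Hence $N_D(\Lambda_k)\ge k+ck^{1-1/d}$ for large $k$. For $d=2$ we have $b_2=\pi^{-2}$, and the upper limit for $c$ is $4/\pi-1>1/4$. \qed

\section{Calculation of the boundary values of the beams.}

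From now on $n=d-1$ and $h=\lambda^{-1/2}$. We use the standard calculus of $h$-pseudo-differential operators with smooth compactly supported symbols \cite{Z}. Such an operator has norm at most $1+o(1)$ if its symbol is bounded by $1$.

Choose finitely many disjoint open subsets of $\Gamma$, of full total measure, each contained in a Lipschitz chart. In the frame of such a chart, $\Gamma$ is a graph $X(y)=(y,\gamma(y))$ and $\Omega$ lies above it. We place the domains of the parameter $y$ apart from each other in one copy of $\R^n$. A point $(X(y),\omega)\in\M$ gets the coordinates $(y,\xi)$, where $\xi=DX(y)^T\omega$. Reflection does not change $\xi$. With $J=(1+|\nabla\gamma|^2)^{1/2}$ we have
\begin{equation}\label{coord}
d\mu=dy\,d\xi,\quad dS=J\,dy,\quad J\nu=(\nabla\gamma,-1),\quad \cos^2\alpha=|\xi|^2-J^{-2}(\xi\cdot\nabla\gamma)^2 .
\end{equation}

Let $\G\subset\M$ be a set of positive measure such that $\G,\beta\G,\dots,\beta^m\G$ are pairwise disjoint. For $\rho\in\G$, let $(y_j,\xi_j)$ and $\alpha_j$ be the coordinates and the angle of $\beta^j\rho$, $0\le j\le m$. For $1\le j\le m$, the $j$-th chord goes from $X(y_{j-1})$ to $X(y_j)$, and $\omega_j$ is its direction.

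By Lusin's theorem there are a compact set $\G'\subset\G$ of positive measure and a number $r_0>0$ with two properties.
\begin{itemize}
\item All these data, and the vectors $\nabla\gamma(y_j)$, are continuous on $\G'$.
\item For $\rho\in\G'$, the prolongations of each chord by $r_0$ beyond its ends lie outside $\overline\Omega$.
\end{itemize}
Fix a point of the support of $\mu|_{\G'}$. We call its orbit the \textit{reference orbit} and mark its data by the superscript $0$. Put $c_j=(J(y^0_j)\sin\alpha_j^0)^{-1/2}$.

For any small $\eta>0$ there is a compact set $G\subset\G'$ of positive measure on which all the data are within $\eta$ of the reference data. We can also arrange that each of the compact sets $K_j=\{y_j(\rho):\rho\in G\}$ satisfies
\begin{equation}\label{flat}
|\gamma(y)-\gamma(y')-\nabla\gamma(y_j^0)\cdot(y-y')|\le2\eta|y-y'|,\qquad y,y'\in K_j .
\end{equation}
Indeed, by Egorov's theorem $\gamma$ is uniformly differentiable at the points $y_j(\rho)$ on a subset of positive measure, and we take a piece of this subset of small diameter.

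The sets $G_j=\beta^jG\subset\R^{2n}$ are compact and disjoint. Choose $b_j\in C_0^\infty(\R^{2n})$, $0\le b_j\le1$, equal to $1$ on $G_j$ and supported in its $\varepsilon$-neighborhood. Put
\[
P_j=b_j(y,hD_y),\qquad \N=(2\pi h)^{-n}\mu(G).
\]

The parameters are chosen in the following order: the reference orbit and the cut-off functions attached to it, then $\eta$ and $G$, then $\varepsilon$, then $h$. The constants $C$ do not depend on $\eta,G,\varepsilon,h$. Let $\|\cdot\|_1$ and $\|\cdot\|_2$ be the trace norm and the Hilbert--Schmidt norm. For $s=1,2$ and $\delta\ge0$ we write $R=O_s(\delta)$ if
\[
\limsup_{\varepsilon\to0}\ \limsup_{h\to0}\ \N^{-1/s}\|R\|_s\le C\delta .
\]
The same notation is used for quadratic forms. Note that $O_2(\delta)\,O_2(1)=O_1(\delta)$.

\begin{lemma}\label{beam}
If $\eta$ is small, there are operators $U_1,\dots,U_m:L^2(\R^n)\to C^\infty(\overline\Omega)$ and operators $F_0,\dots,F_m=O_2(1)$ in $L^2(\R^n)$ with the following properties.

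1) The Hilbert--Schmidt norm of $U_j$ as an operator into $H^1(\Omega)$ is bounded by a power of $1/h$. That of $(\Delta+h^{-2})U_j$ as an operator into $L^2(\Omega)$ is $O(h^\infty)$.

2) The functions $U_jf$ vanish near $\Gamma$ outside two disjoint compact neighborhoods of the ends of the $j$-th reference chord, each contained in one chart. Let $e\in\{j-1,j\}$, and let $r=r(\nabla\gamma(y))$ be a smooth function of $\nabla\gamma$, with value $r^0$ at $y^0_e$. The boundary values near $X(y^0_e)$ satisfy
\begin{equation}\label{bv}
rU_j=r^0c_eF_e+O_2(\eta),\qquad rh\nabla U_j=i\omega_j^0r^0c_eF_e+O_2(\eta).
\end{equation}

3) If $R$ is the left-hand side of either formula in (\ref{bv}), then $R=P_eR+O_2(0)$.

4) $F_j^*F_j=P_0^*P_0+O_1(\eta)$ for all $j$.
\end{lemma}

\noindent\textbf{Proof.}
\textit{Step 1. A beam along the $j$-th chord.} We omit the index $j$ from the objects introduced in Steps 1 and 2. Take Cartesian coordinates whose last axis is directed along $\omega_j^0$, and put $\omega(\zeta)=(\zeta,\sqrt{1-|\zeta|^2})$. The line through $x$ with direction $\omega(\zeta)$ meets the hyperplane $x_d=0$ at the point $z(x,\zeta)=\nabla_\zeta(x\cdot\omega(\zeta))$. We use $(z,\zeta)$ as the coordinates of this line.

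Let $\psi\in C_0^\infty(\R^n)$, $0\le\psi\le1$, be equal to $1$ near the origin. We take its support in a closed ball so small that all the corresponding vectors $\omega(\zeta)$ are transversal to the tangent planes at both ends of the reference chord.

Let $\chi\in C_0^\infty(\R^d)$ be equal to $1$ near the closed reference chord. We take its support within distance $r_0/2$ of the chord, and so close to it that $\Gamma\cap\supp\chi$ splits into two parts as in statement 2. The compact set $\overline\Omega\cap\supp\nabla\chi$ does not meet the line of the reference chord.

Let $L$ be the compact set of lines that contain the $j$-th chords of the orbits starting in $G$. Choose a function $a\in C_0^\infty$, $0\le a\le1$, equal to $1$ on $L$ and supported in its $\varepsilon$-neighborhood. Put
\[
Ag(\zeta')=(2\pi h)^{-n}\iint e^{iz\cdot(\zeta-\zeta')/h}a(z,\zeta)g(\zeta)\,d\zeta\,dz,
\]
\[
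Eg(x)=(2\pi h)^{-n/2}\int e^{ix\cdot\omega(\zeta)/h}\psi(\zeta)g(\zeta)\,d\zeta .
\]
Then $(\Delta+h^{-2})E=0$. The kernel of $EA$ has compact support in $\zeta$. By stationary phase it equals
\begin{equation}\label{EA}
(2\pi h)^{-n/2}e^{ix\cdot\omega(\zeta)/h}\big[\psi(\zeta)\,a(z(x,\zeta),\zeta)+O(h)\big],
\end{equation}
uniformly for bounded $x$. The kernel of $h\nabla EA$ has the same form with the extra factor $i\omega(\zeta)$. Both kernels are $O(h^\infty)$ at a positive distance from the lines of $\supp a$. For small $\eta$ and $\varepsilon$ this applies on $\overline\Omega\cap\supp\nabla\chi$. Hence $\chi EA$ has property 1.

\textit{Step 2. The two ends of the beam.} Fix $e\in\{j-1,j\}$. For $y$ near $y_e^0$ put $\varphi(y,\zeta)=X(y)\cdot\omega(\zeta)$. This function is smooth in $\zeta$ and Lipschitz in $y$. For a bounded compactly supported function $c(y,\zeta)$, let $I_e(c)$ be the operator with the kernel $(2\pi h)^{-n/2}e^{i\varphi/h}c$. Then
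\begin{equation}\label{HS}
\|I_e(c)\|_2=(2\pi h)^{-n/2}\|c\|_{L^2}.
\end{equation}

Let $M_e$ be the compact set of pairs $(y_e(\rho),\zeta)$ with $\rho\in G$ and $\omega(\zeta)=\omega_j(\rho)$. For small $\eta$ the following three facts hold.
\begin{itemize}
\item[(a)] For $X(y)\in\supp\chi$ near the given end, $(z(X(y),\zeta),\zeta)\in L$ if and only if $(y,\zeta)\in M_e$.
\item[(b)] For $y\in K_e$ and $\zeta\in\supp\psi$, $(y,\nabla_y\varphi)\in G_e$ if and only if $(y,\zeta)\in M_e$.
\item[(c)] $|M_e|\le C\mu(G)$.
\end{itemize}
Fact (a) holds because, by the choice of $r_0$, a line of $L$ meets $\Gamma\cap\supp\chi$ only at the ends of its chord. Fact (b) holds because a unit vector on a given side of a hyperplane is determined by its projection onto the hyperplane. Fact (c) follows from (b), since $\mu(G_e)=\mu(G)$ and the Jacobian of $\zeta\mapsto\nabla_y\varphi$ is bounded away from zero.

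Put $Z_e=I_e(1_{M_e})$ and $B_e=I_e(1_{K_e}\psi)$. By (c), $Z_e=O_2(1)$. As $\varepsilon\to0$, the function $a$ tends pointwise to $1_L$. Also $\chi=\psi=1$ at the points corresponding to $M_e$. Hence (\ref{EA}), (\ref{HS}), (a) and dominated convergence give, on the boundary near the given end,
\begin{equation}\label{tr}
\chi EA=Z_e+O_2(0),\quad h\nabla(\chi EA)=I_e(i\omega1_{M_e})+O_2(0),\quad B_eA=Z_e+O_2(0).
\end{equation}

Next let $\check b_e(y,s)=(2\pi)^{-n}\int e^{is\cdot\xi}b_e(y,\xi)\,d\xi$. The kernel of $P_eI_e(c)$ is
\[
(2\pi h)^{-n/2}e^{i\varphi(y,\zeta)/h}\int\check b_e(y,s)\,e^{i(\varphi(y-hs,\zeta)-\varphi(y,\zeta))/h}\,c(y-hs,\zeta)\,ds .
\]
Translations are continuous in $L^2$, and $\varphi$ is differentiable for almost every $y$. Hence, as $h\to0$, the integral tends in $L^2(dy\,d\zeta)$ to $b_e(y,\nabla_y\varphi)\,c(y,\zeta)$. Letting $\varepsilon\to0$ and using (b), we obtain
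\begin{equation}\label{eg}
P_eB_e=Z_e+O_2(0),\qquad P_eI_e(c)=I_e(c)+O_2(0)\ \text{ if } c=0 \text{ outside } M_e .
\end{equation}

Finally, the kernel of $B_eB_e^*$ on $K_e\times K_e$ is $h^{-n}k\big((X(y)-X(y'))/h\big)$, where
\[
k(x)=(2\pi)^{-n}\int e^{ix\cdot\omega(\zeta)}\psi^2(\zeta)\,d\zeta .
\]
This phase is stationary only when $x$ is parallel to $\omega(\zeta)$. So $k$ and $\nabla k$ decay rapidly in a conic neighborhood of the reference tangent plane. By (\ref{flat}) and Schur's test, we may replace $X(y)-X(y')$ by $DX(y_e^0)(y-y')$ with an error $O(\eta)$ in the operator norm. The change of variables $\xi=DX(y^0_e)^T\omega(\zeta)$ then gives
\begin{equation}\label{BB}
\|B_eB_e^*-1_{K_e}\Psi_e(hD)1_{K_e}\|\le C\eta,\qquad \Psi_e=\psi^2\,|\det\partial\zeta/\partial\xi|\in C_0^\infty .
\end{equation}
In particular $\|B_e\|\le C$. Note that $\Psi_e(\xi_e^0)>0$.

\textit{Step 3. Matching consecutive beams.} Put $F_0=1_{K_0}P_0$. For $j=1,\dots,m$, using the operators of the $j$-th chord, define
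\[
W_j=\frac{c_{j-1}}{\Psi_{j-1}(\xi^0_{j-1})}\,B_{j-1}^*F_{j-1},\qquad F_j=c_j^{-1}B_jAW_j,\qquad U_j=\chi EAW_j .
\]
For small $h$, the operator norms of $W_j$ and $F_j$ are at most $C$. Thus statement 1 holds. Moreover,
\begin{equation}\label{Fj}
F_j=1_{K_j}F_j,\qquad F_j=O_2(1),\qquad P_jF_j=F_j+O_2(0).
\end{equation}
For $j=0$ this holds because $b_0\to1_{G_0}$ in $L^2$. For $j\ge1$ it follows from (\ref{eg}) and the relation
\begin{equation}\label{end}
Z_jW_j=c_jF_j+O_2(0),
\end{equation}
which is a consequence of (\ref{tr}).

Let $e=j-1$. We have $|\xi-\xi_e^0|\le2\eta$ on $\supp b_e$ when $\varepsilon\le\eta$. So (\ref{Fj}) implies $\Psi_e(hD)F_e=\Psi_e(\xi_e^0)F_e+O_2(\eta)$. Together with (\ref{eg}), (\ref{BB}) and (\ref{Fj}), this yields
\begin{equation}\label{start}
Z_eW_j=\frac{c_e}{\Psi_e(\xi_e^0)}\,P_eB_eB_e^*F_e+O_2(0)=c_eF_e+O_2(\eta).
\end{equation}

By (\ref{tr}), the left-hand sides in (\ref{bv}) equal $I_e(r1_{M_e})W_j$ and $I_e(ir\omega1_{M_e})W_j$ up to $O_2(0)$. Statement 3 therefore follows from (\ref{eg}). On $M_e$ we have $|r-r^0|+|\omega-\omega_j^0|\le C\eta$. Hence (\ref{bv}) follows from (\ref{HS}), (c), (\ref{end}) and (\ref{start}).

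It remains to prove statement 4. The product $\omega_j^0\cdot\nu$ equals $\sin\alpha^0_j$ at the end of the chord and $-\sin\alpha^0_{j-1}$ at its beginning. By (\ref{bv}) and the choice of $c_e$,
\[
h\int_\Gamma\partial_\nu(U_jf)\,\overline{U_jf}\,dS=i\|F_jf\|^2-i\|F_{j-1}f\|^2+O_1(\eta).
\]
By Green's formula and statement 1, the left-hand side equals the real quantity $hq(U_jf)$ up to $O_1(0)$. Thus $F_j^*F_j=F_{j-1}^*F_{j-1}+O_1(\eta)$. Since $F_0=P_0+O_2(0)$, the proof is complete. \qed

\section{Proofs of the main lemmas.}

\textbf{Proof of Lemma \ref{main1}.}
\textit{Step 1. A Jacobi matrix.} Let $\G$ be as in Section 3. Assume that $\alpha_0+\dots+\alpha_m>\ell\pi$ on $\G$ for some integer $\ell\ge1$. In Steps 1 and 2, $\alpha_j$ denotes the reference angle $\alpha_j^0$. For $a\in\mathbb C^m$ put $a_0=a_{m+1}=0$ and
\[
\mathcal J[a]=\sum_{j=0}^m\frac{2\operatorname{Re}(a_j\bar a_{j+1})-\cos\alpha_j\,(|a_j|^2+|a_{j+1}|^2)}{\sin\alpha_j}.
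\]
We claim that $\mathcal J$ has at least $\ell$ positive eigenvalues.

Consider the functions $v$ on $[0,\alpha_j]$ with the end values $a_j$ and $a_{j+1}$. Since $\alpha_j<\pi$, the integral $\int(|v|^2-|v'|^2)$ is maximal for the solution of $v''+v=0$. The maximum equals the $j$-th term of $\mathcal J$. Now place these intervals end to end. The total length exceeds $\ell\pi$, so the integral is positive definite on an $\ell$-dimensional space of functions vanishing at both ends. If $a$ is the vector of nodal values of a non-zero function from this space, then $\mathcal J[a]>0$. This proves the claim.

Fix $\sigma>0$ so small that the form
\[
\mathcal J_\sigma[a]=\mathcal J[a]-\sigma\sum_{j=0}^m\frac{|\theta_ja_j+\theta_{j+1}a_{j+1}|^2}{\sin\alpha_j}
\]
still has $\ell$ eigenvalues that are at least some $\tau>0$. Here the numbers $\theta_j$ are chosen so that $|\theta_j|=1$ and $\theta_j\bar\theta_{j+1}=-e^{i\alpha_j}$.

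\textit{Step 2. The form $t$ on one chain of beams.} For $f=(f_1,\dots,f_m)\in L^2(\R^n)^m$ put
\[
u=\sum_{j=1}^m\theta_jU_jf_j,\qquad f_0=f_{m+1}=0 .
\]
The trace of $u$ is a sum $u_0+\dots+u_m$, where $u_j$ is the contribution of the beams $j$ and $j+1$ near $X(y_j^0)$. We extend $u_j$ into $\Omega$ by
\[
\phi_j(y,x_d)=u_j(y)\,g_j\big((x_d-\gamma(y))/h\big),\qquad g_j\in C_0^\infty([0,\infty)),\quad g_j(0)=1 .
\]
Write $J_j=J(y^0_j)$ and $v_j=\nabla\gamma(y_j^0)$. The profiles $g_j$ are chosen before $\eta$, in such a way that
\begin{equation}\label{prof}
\int_0^\infty\big(|i\xi_j^0g_j-v_jg_j'|^2+|g_j'|^2\big)\,ds\le J_j(\cos\alpha_j+\sigma).
\end{equation}
This is possible. Take $g_j=\tilde g(s)\exp(is\,\xi_j^0\cdot v_j/J_j^2)$ with real $\tilde g$. By (\ref{coord}) the integral becomes $\int(\tilde g^2\cos^2\alpha_j+J_j^2\tilde g'^2)\,ds$, whose infimum is $J_j\cos\alpha_j$.

The function $\phi=\sum\phi_j$ has the same trace as $u$. By Dirichlet's principle,
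\begin{equation}\label{S}
h\,t(u)\ge S(f):=h\,q(u)-h\int_\Omega|\nabla\phi|^2dx .
\end{equation}
Up to $O_1(0)$ we have $q(u)=\operatorname{Re}\int_\Gamma\partial_\nu u\,\bar u\,dS$. Also
\[
h\int_\Omega|\nabla\phi_j|^2dx=\int_0^\infty\!\!\int\big(|g_jh\nabla_yu_j-g_j'u_j\nabla\gamma|^2+|g_j'u_j|^2\big)\,dy\,ds,
\]
and similarly for the mixed terms. The derivative $\nabla_y$ of a trace is $DX^T$ applied to the gradient. So $S$ is a finite sum of scalar products of the boundary values described in (\ref{bv}).

For $i\ne j$ and small $\varepsilon$ we have $\|P_i^*P_j\|=O(h^\infty)$, because $G_i$ and $G_j$ are disjoint. By statement 3 of Lemma \ref{beam}, all products that involve two different reflections are $O_1(0)$.

Consider the $j$-th reflection, and put $w=\theta_jF_jf_j$ and $w'=\theta_{j+1}F_jf_{j+1}$. By (\ref{bv}), up to $O_2(\eta)$ the trace is $c_j(w+w')$, and $hJ\partial_\nu u$ is $ic_j^{-1}(w-w')$. By (\ref{prof}), the contribution of this reflection to $S$ is at least
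\[
-2\operatorname{Im}(w,w')-\frac{\cos\alpha_j+\sigma}{\sin\alpha_j}\,\|w+w'\|^2+O_1(\eta).
\]
By the choice of $\theta_j$,
\[
-2\operatorname{Im}(w,w')-2\cot\alpha_j\operatorname{Re}(w,w')=\frac{2\operatorname{Re}(F_jf_j,F_jf_{j+1})}{\sin\alpha_j}.
\]
Summing over $j$ and using statement 4 of Lemma \ref{beam}, we obtain
\begin{equation}\label{tensor}
S\ge\mathcal J_\sigma\otimes P_0^*P_0+O_1(\eta).
\end{equation}

Let $h\to0$ and then $\varepsilon\to0$. The traces of $P_0^*P_0$ and of its square are $(1+o(1))\N$, and its norm is at most $1+o(1)$. Hence it has at least $(1-o(1))\N$ eigenvalues above $1/2$. The first term in (\ref{tensor}) thus has at least $(\ell-o(1))\N$ eigenvalues above $\tau/2$. The error term has at most $(C\eta/\tau+o(1))\N$ eigenvalues below $-\tau/4$.

Fix $\delta>0$ and take $\eta$ small. We have found a compact set $G\subset\G$ of positive measure with the following property: for small $\varepsilon$ and then for all small $h$,
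\begin{equation}\label{good}
S(f)\ge\frac\tau4\|f\|^2\quad\text{on a subspace of dimension at least } (1-\delta)\,\ell\,(2\pi h)^{-n}\mu(G).
\end{equation}
The same argument applies to any subset of $\G$ of positive measure. Therefore $\G$ is, up to a null set, a countable disjoint union of sets $G$ with property (\ref{good}).

\textit{Step 3. Filling the phase space.} The set of points of minimal period $p$ is a disjoint union $\G\cup\beta\G\cup\dots\cup\beta^{p-1}\G$ with a measurable $\G$. We split $\G$ according to the value $\ell=\lceil\Theta/\pi\rceil-1$. The integral of $\ell$ over $\G$ equals the integral of $\varrho$ over the whole union.

On the set of non-periodic points we use Rokhlin's lemma \cite{CFS}. It states that for every $m$ there is a set $\G$ such that $\G,\dots,\beta^m\G$ are disjoint and cover this set up to measure $\delta$. We split $\G$ according to the value
\[
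\ell=\lceil(\alpha_0+\dots+\alpha_m)/\pi\rceil-1\ge(\alpha_0+\dots+\alpha_m)/\pi-1 .
\]
Since $\mu(\G)\le\mu(\M)/(m+1)$, for large $m$ the integral of $\ell$ over $\G$ is at least the integral of $\varrho$ over the non-periodic points minus $\delta$. In both cases the parts with $\ell=0$ are dropped.

By Step 2 we can now select finitely many sets $G^{(i)}$ with property (\ref{good}) such that all the compact sets $\beta^jG^{(i)}$, $0\le j\le m_i$, are pairwise disjoint and
\[
\sum_i\ell_i\,\mu(G^{(i)})\ge\int_\M\varrho\,d\mu-2\delta .
\]
Let $u$ be the sum of the corresponding chains of beams, with independent data $f^{(i)}$, and let $\phi$ be the sum of their extensions. Inequality (\ref{S}) remains valid. As in Step 2, the products that involve different chains are $O_1(0)$.

Finally, we make $u$ an exact solution. Let $\tilde u$ be $u$ minus the convolution of $1_\Omega(\Delta+\lambda)u$ with the outgoing fundamental solution of $\Delta+\lambda$. The norm of this convolution as an operator from $L^2(\Omega)$ to $H^1(\Omega)$ is bounded by a power of $1/h$. By statement 1 of Lemma \ref{beam},
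\[
h\,t(\tilde u)\ge\sum_iS_i(f^{(i)})+O_1(0).
\]
Take $\varepsilon$ small and then $h$ small. The last term has at most $\delta h^{-n}$ eigenvalues below $-\min_i\tau_i/8$. By (\ref{good}), $t(\tilde u)$ is then positive definite on a space of data of dimension at least
\[
(1-\delta)(2\pi h)^{-n}\Big(\int_\M\varrho\,d\mu-2\delta\Big)-\delta h^{-n}.
\]
On this space the map $f\mapsto\tilde u$ is injective. Since $\delta$ is arbitrary, the lemma is proved. \qed
\medskip

\noindent\textbf{Proof of Lemma \ref{main2}.}
\textit{Step 1. Intersecting normals for $d\ge3$.} Let $N_x$ be the normal line at $x\in\Gamma$, regarded as a line of the projective space. If $\Sigma$ is a smooth submanifold of dimension less than $d$, then
\begin{equation}\label{notin}
N_x\not\subset\Sigma\quad\text{for almost every } x\in\Gamma .
\end{equation}
Indeed, either $\Gamma\cap\Sigma$ is a null set, or $\Sigma$ is a hypersurface. In the latter case $\Sigma$ and $\Gamma$ have the same tangent plane at almost every point of $\Gamma\cap\Sigma$.

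Let $\mathcal C$ be the set of projective points $c$ for which $\{x:c\in N_x\}$ has positive measure. By (\ref{notin}), any two of these sets intersect in a null set. Hence $\mathcal C$ is countable, and almost every normal contains at most one point of $\mathcal C$.

We claim that the set $Q$ of pairs $(x,x')$ whose normals meet, but have no common point in $\mathcal C$, is null. Assume the contrary. By Fubini's theorem and (\ref{notin}), there are points $x_1,x_2,x_3$ with distinct normals and a set $Y\subset\Gamma$ of positive measure such that $(x,x_i)\in Q$ for all $x\in Y$ and $i=1,2,3$.

Suppose that two of the lines $N_{x_i}$ meet at a point $c$. For $x\in Y$ the line $N_x$ either lies in their plane or passes through $c$. By (\ref{notin}) it passes through $c$ for almost every $x\in Y$. Then $c\in\mathcal C$, contrary to the definition of $Q$.

Suppose instead that the three lines are pairwise skew. If $d\ge4$, all the lines $N_x$, $x\in Y$, lie in the three-dimensional space spanned by two of them. If $d=3$, they lie in the smooth quadric through the three lines. Both cases contradict (\ref{notin}), and the claim follows.

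A null set of pairs $(x,x')$ gives a $\mu$-null set of chords, since the direction of $x'-x$ is a locally Lipschitz function of $x'$.

\textit{Step 2. Proof of the first statement.} At a reflection the direction turns by the angle $2\alpha$. By Fenchel's theorem \cite{M}, the exterior angles of a closed polygon add up to at least $2\pi$, with equality only for plane polygons. So a periodic orbit with $\Theta\le\pi$ has $\Theta=\pi$ and lies in a plane. The normals at its vertices bisect its angles, so they lie in the same plane. By Step 1, for almost every such orbit all these normals pass through one point $c\in\mathcal C$.

If $c$ is at infinity, the normals are parallel, and the component of the direction orthogonal to them is conserved. The orbit can then close only if $\alpha=\pi/2$, which is a null set.

Let $c$ be finite. Denote the vertices by $x_j$, and put $r_j=|x_j-c|$; almost always $r_j>0$. The quantity $s=r_j\cos\alpha_j$ is the distance from $c$ to the line of either adjacent chord, so it does not depend on $j$. Thus
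\begin{equation}\label{sum}
\sum_{j=0}^{p-1}\arccos(s/r_j)=\pi .
\end{equation}

Suppose that such orbits have positive measure for some $p$ and $c$. Take a compact subset of positive measure on which the vertices are continuous and $\alpha_0<\pi/2$. By Fubini's theorem it contains a point $\rho$ and a sequence $\rho_i\to\rho$ with the same $x_0$, whose initial directions differ from that of $\rho$ by rotations through angles $\delta_i\ne0$ in one plane containing $N_{x_0}$. The increment of $s$ is then of exact order $\delta_i$.

If the line of the $j$-th chord moves by $O(\delta_i)$, then so does $x_j$, because this line crosses the tangent plane at $x_j$ transversally. The normal at $x_j$ is radial, so the next line also moves by $O(\delta_i)$. By induction, every $x_j$ moves by $O(\delta_i)$. The tangent plane at $x_j$ is orthogonal to $x_j-c$, so $r_j$ changes by $o(\delta_i)$. But each term of (\ref{sum}) has a strictly negative derivative in $s$. This is a contradiction.

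\textit{Step 3. Proof of the second statement.} Fix $x\in\Gamma$. Let $y(A)$ and $z(A)$ be the first points of $\Gamma$ on the rays from $x$ that make the angles $A$ and $-A$ with the inner normal, $0<A<\pi/2$. Put $a=|y-x|$ and $b=|z-x|$. Let $2B$ and $2C$ be the angles of the triangle $xyz$ at $y$ and $z$, so that $A+B+C=\pi/2$. Let $\Pi$ be its perimeter. All these functions are differentiable at each $A$ for which both rays lie on regular lines.

Let $T_x$ be the set of such $A$ for which the triangle is a billiard orbit. For $A\in T_x$ the tangents to $\Gamma$ at $y$ and $z$ are the exterior bisectors. Therefore
\[
a'=-a\tan B,\qquad b'=-b\tan C,\qquad \Pi'=0 .
\]
Differentiating $b/a=\sin2B/\sin2C$ and using $C'=-1-B'$, we get
\[
B'=-\frac{\sin B\cos C}{\cos A},\qquad 1+B'=\frac{\cos B\sin C}{\cos A}.
\]

For $A\in T_x$ the outer normal at $y$ has the polar angle $A+B$, measured from the inner normal at $x$. The point $y$ moves with the speed $a/\cos B$. By the sine rule, $\Pi=2a\cos A\cos B/\sin C$. So, along the set $y(T_x)$, the normal turns at the rate
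\begin{equation}\label{curv}
\frac{(1+B')\cos B}{a}=\frac{2\cos^3B}{\Pi}
\end{equation}
per unit length.

Almost every point of $y(T_x)$ is a density point of this set, and $A$ is a locally Lipschitz function of $y$. Hence, for almost every $A\in T_x$, the quantity (\ref{curv}) is the modulus $\varkappa(y)$ of the approximate derivative of the normal at $y$. This number depends on $y$ alone. Thus $\varkappa=2\cos^3B/\Pi$ at the second vertex of almost every orbit of period three.

Since $\beta$ preserves $\mu$, the corresponding identity holds at the first vertex:
\[
\varkappa(x)=\frac{2\cos^3A}{\Pi(A)}\quad\text{for almost every } x \text{ and almost every } A\in T_x .
\]
For fixed $x$, the right-hand side has a non-zero derivative at every point of $T_x$, because $\Pi'=0$ there. So it takes the value $\varkappa(x)$ on an at most countable subset of $T_x$. Hence $T_x$ is a null set for almost every $x$. \qed

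\begin{thebibliography}{99}

\bibitem{B} E. Bogomolny, Semiclassical quantization of multidimensional systems, Nonlinearity 5 (1992), 805--866.

\bibitem{BL} D. Buoso, V. Lotoreichik, A note on the failure of Payne's inequality on manifolds with boundary, arXiv:2610.20097.

\bibitem{BLPS} D. Buoso, P. Luzzini, L. Provenzano, J. Stubbe, On the spectral asymptotics for the buckling problem, J. Math. Phys. 62 (2021), 121501.

\bibitem{CFS} I. Cornfeld, S. Fomin, Ya. Sinai, Ergodic Theory, Springer, 1982.

\bibitem{Fed} H. Federer, Geometric Measure Theory, Springer, 1969.

\bibitem{Fi} N. Filonov, On an inequality between Dirichlet and Neumann eigenvalues for the Laplace operator, St. Petersburg Math. J. 16 (2005), 413--416.

\bibitem{FG} P. Freitas, M. Gama, On the (growing) gap between Dirichlet and Neumann eigenvalues, arXiv:2405.18079.

\bibitem{F1} L. Friedlander, Some inequalities between Dirichlet and Neumann eigenvalues, Arch. Rational Mech. Anal. 116 (1991), 153--160.

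\bibitem{F2} L. Friedlander, Remarks on the membrane and buckling eigenvalues, Mosc. Math. J. 4 (2004), 369--375.

\bibitem{HI} A. Hassell, V. Ivrii, Spectral asymptotics for the semiclassical Dirichlet to Neumann operator, J. Spectr. Theory 7 (2017), 881--905.

\bibitem{I} V. Ivrii, Second term of the spectral asymptotic expansion of the Laplace--Beltrami operator on manifolds with boundary, Funct. Anal. Appl. 14 (1980), 98--106.

\bibitem{K} J. Kelliher, Eigenvalues of the Stokes operator versus the Dirichlet Laplacian in the plane, Pacific J. Math. 244 (2010), 99--132.

\bibitem{LV} E. Lakshtanov, B. Vainberg, Applications of elliptic operator theory to the isotropic interior transmission eigenvalue problem, Inverse Problems 29 (2013), 104003.

\bibitem{L} G. Liu, Some inequalities and asymptotic formulas for eigenvalues on Riemannian manifolds, arXiv:0906.2043.

\bibitem{M} J. Milnor, On the total curvature of knots, Ann. of Math. 52 (1950), 248--257.

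\bibitem{P} L. E. Payne, Inequalities for eigenvalues of membranes and plates, J. Rational Mech. Anal. 4 (1955), 517--529.

\bibitem{R} M. Rychlik, Periodic points of the billiard ball map in a convex domain, J. Differential Geom. 30 (1989), 191--205.

\bibitem{SV} Yu. Safarov, D. Vassiliev, The Asymptotic Distribution of Eigenvalues of Partial Differential Operators, AMS, 1997.

\bibitem{W} M. Wojtkowski, Two applications of Jacobi fields to the billiard ball problem, J. Differential Geom. 40 (1994), 155--164.

\bibitem{Z} M. Zworski, Semiclassical Analysis, AMS, 2012.

\bibitem{A} The Payne conjecture for Dirichlet and buckling eigenvalues, preprint, arXiv:2109.02561.

\bibitem{Iv2} Ivrii's conjecture and the two-term Weyl law in the plane, preprint, arXiv:2612.30032.

\end{thebibliography}

\end{document}
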